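\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{Quantum automata and unary languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

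\begin{abstract}
We prove that a unary language recognised with bounded error by a one-way quantum pushdown automaton with a classical stack is regular. This answers a question of Bedn\'arov\'a, Geffert, Reinhardt and Yakary{\i}lmaz. The amplitudes, the running time and the number of input heads are arbitrary. The same conclusion holds for the unitary models, whose stack is kept in superposition.

For two-way finite automata with quantum and classical states, we show that every unary language recognised with bounded error is periodic outside a set of Banach density zero, and is regular if its set of lengths is automatic. In particular, these machines cannot recognise the squares, the primes or the powers of two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A language over the one-letter alphabet $\{\ta\}$ is called \emph{unary}. We identify it with the set $E\subset\NN_0$ of the lengths of its words, so that it is regular precisely when $E$ is ultimately periodic. Suppose that a machine accepts $\ta^n$ with probability $p(n)$. It \emph{recognises $E$ with bounded error} if there are constants $\alpha<\beta$ such that
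\begin{equation}\label{eq:gap}
p(n)\geq\beta\ \text{ for } n\in E,\qquad p(n)\leq\alpha\ \text{ for } n\notin E.
\end{equation}

On unary inputs, a stack is of no use to a classical one-way machine. Ginsburg and Rice \cite{GR} showed that unary context-free languages are regular, and Ka\c{n}eps, Geidmanis and Freivalds \cite{KGF} proved the same for unary languages recognised with bounded error by probabilistic pushdown automata. Bedn\'arov\'a, Geffert, Reinhardt and Yakary{\i}lmaz \cite[Section 2.2]{BGRY} asked whether this remains true for quantum machines. The main purpose of this article is to answer their question.

The quantum machines of \cite{BGRY} combine classical storage with a finite quantum register, on which they perform arbitrary quantum operations. We allow more: the stack cells may hold quantum data, and there may be several one-way heads whose positions are in superposition. We only require that the \emph{height} of the stack be observed. (See Section \ref{sec:background} for the definitions.)

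\begin{alphatheorem}\label{thm:A}
Suppose that $E\subset\NN_0$ is recognised with bounded error by a one-way quantum pushdown automaton with observed stack height. Then $E$ is ultimately periodic.
\end{alphatheorem}

The amplitudes are arbitrary complex numbers, the heads may pause, and the machine need not halt. Theorem \ref{thm:A} contains the theorem of \cite{KGF} and also covers the model of Nakanishi, Hamaguchi and Kashiwabara \cite{NHK}.

The older models of Moore and Crutchfield \cite{MC}, Kravtsev \cite{Kra} and Golovkins \cite{Gol} are of a different kind. Stacks of different heights can interfere, the evolution is unitary, and measurements serve only to decide whether to halt. We call such machines \emph{closed}.

\begin{alphatheorem}\label{thm:B}
Suppose that $E\subset\NN_0$ is recognised with bounded error by a closed one-way quantum pushdown automaton. Then $E$ is ultimately periodic.
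\end{alphatheorem}

We do not treat hybrid machines which keep the stack height in superposition and also discard information as they run; see Question \ref{q:hybrid}.

Since amplitudes cancel, one cannot prove these theorems by pumping a single computation. We show instead that $p(n)$ obeys a linear recurrence with polynomial coefficients. This uses the algebraicity of context-free series \cite{CS} and Lipshitz's theorem on diagonals \cite{Lip1}, a combination applied to counting problems for classical automata in \cite{BCKN}. Algebraic series and their Hadamard products already appear in connection with quantum grammars in \cite{MC}. As $p$ is bounded, the recurrence forces every limit of its shifts to come from one fixed rotation of a compact group. Condition \eqref{eq:gap} then makes membership in $E$ depend only on the connected component. The last step is in the spirit of Szeg\H{o}'s theorem on power series with finitely many distinct coefficients (cf.\ \cite{BC}).

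It is natural to ask what happens if the stack is exchanged for a two-way head. Probabilistic machines still recognise only regular unary languages, by a theorem of Ka\c{n}eps \cite{Kan}. This fails for the two-way finite automata with quantum and classical states (2QCFAs) of Ambainis and Watrous \cite{AW}. Such a machine can compare $\sin^2(\pi n\varphi)$, where $\varphi$ is the golden ratio, with a multiple of $n^{-2}$, and thereby detect the Fibonacci numbers (cf.\ \cite{Adv}; we make no use of this fact). We show that any departure from periodicity has to be sparse. In contrast with the lower bounds of Remscrim \cite{Rem}, there is no assumption on the running time.

\begin{alphatheorem}\label{thm:C}
Suppose that $E\subset\NN_0$ is recognised with bounded error by a 2QCFA. Then $E$ differs from a periodic set by a set of upper Banach density zero. Moreover, $E$ is neither the set of squares nor the set of primes.
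\end{alphatheorem}

The powers of two are too sparse for Theorem \ref{thm:C} to say anything about them. They are recognised by a 2QCFA with a counter \cite[Theorem 5]{BGRY}. Our last result implies that the counter cannot be removed.

\begin{alphatheorem}\label{thm:D}
Suppose that $E\subset\NN_0$ is recognised with bounded error by a 2QCFA and is $k$-automatic for some $k\geq2$. Then $E$ is ultimately periodic.
\end{alphatheorem}

The two-step scheme behind Theorem \ref{thm:D}, in which one proves periodicity outside a sparse set and then uses automaticity to eliminate that set, is taken from \cite{BK}, where it is applied to generalised polynomials. The analogue of Theorem \ref{thm:D} in that setting is due to Konieczny \cite{Kon}.

\subsection*{Contents}
Section \ref{sec:background} defines the machines and states the results that we quote. Section \ref{sec:gap} deals with bounded P-recursive sequences, and Section \ref{sec:oneway} proves Theorems \ref{thm:A} and \ref{thm:B}. Sections \ref{sec:twoway} and \ref{sec:D}, which are independent of the two preceding ones, prove Theorems \ref{thm:C} and \ref{thm:D}. Section \ref{sec:end} lists some questions.

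\section{Background}\label{sec:background}

\subsection*{Notations and generalities}
We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. A set $Z\subset\NN_0$ has \emph{upper Banach density zero} if $\sup_{m}\abs{Z\cap[m,m+n)}=o(n)$. The coefficient of a monomial $x^m$ in a series $F$ is denoted by $[x^m]F$.

We write $[u]_k$ for the integer with base-$k$ expansion $u$. A set $Z\subset\NN_0$ is \emph{$k$-automatic} if the base-$k$ expansions of its elements form a regular language. We use the following facts from \cite{AS}. The $k$-automatic sets form a Boolean algebra containing the periodic sets. If $Z$ is $k$-automatic, then there are only finitely many sets of the form $\{m: k^tm+r\in Z\}$ with $0\le r<k^t$. If $Z$ is also infinite, then by the pumping lemma it contains $\{[uv^tw]_k: t\geq0\}$ for some words $u,v,w$, where $v$ is non-empty and $u$ begins with a non-zero digit.

\subsection*{Recurrences}
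A series $F\in\CC[[x_1,\dots,x_d]]$ is \emph{D-finite} if for each $i$ it is annihilated by a non-zero operator $\sum_j c_j(x_1,\dots,x_d)\,\partial_{x_i}^j$ with polynomial coefficients. A series $\sum_n p(n)x^n$ is D-finite if and only if $p$ is \emph{P-recursive}, that is, $\sum_{i=0}^d c_i(n)p(n+i)=0$ for all $n\geq0$ and some polynomials $c_i$, not all zero \cite{Sta}.

\begin{theorem}[Lipshitz \cite{Lip1,Lip2}]\label{thm:lipshitz}
Every algebraic power series is D-finite. If $\sum f(n_1,\dots,n_d)x_1^{n_1}\cdots x_d^{n_d}$ is D-finite, then so is its diagonal
\[
\sum f(n,n,n_3,\dots,n_d)\,x^{n}x_3^{n_3}\cdots x_d^{n_d}.
\]
\end{theorem}

An \emph{exponential polynomial} over a field $\KK$ of characteristic zero is a finite sum $n\mapsto\sum_\lambda P_\lambda(n)\lambda^n$ with $P_\lambda\in\KK[n]$. The elements $\lambda\in\KK^\times$ that occur are its \emph{roots}.

\begin{theorem}[Skolem--Mahler--Lech, see {\cite[Section 2.1]{EPSW}}]\label{thm:SML}
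Let $f$ be a non-zero complex exponential polynomial. If no quotient of two distinct roots of $f$ is a root of unity, then $f$ has finitely many zeros in $\NN_0$.
\end{theorem}

\subsection*{Quantum pushdown automata}
Fix a finite set of states $S$, an initial state $s_0\in S$, a set of accepting states $S_{\mathrm{acc}}\subset S$, a finite stack alphabet $\Gamma$ and a number of heads $h\geq1$. On input $\ta^n$, the tape holds $\lend\ta^n\rend$ in the cells $0,\dots,n+1$. A \emph{configuration} is a triple
\[
(s,i,w)\in S\times\{0,\dots,n+1\}^h\times\Gamma^*,
\]
where the top of the stack $w$ is on the right. The configurations form an orthonormal basis of a Hilbert space $\mathcal H_n$.

A \emph{rule} is a tuple $(s,\sigma,u;s',d,u')$, where $s\in S\setminus S_{\mathrm{acc}}$, $s'\in S$, $u,u'\in\Gamma^*$, $\sigma\in\{\lend,\ta,\rend\}^h$ and $d\in\{0,1\}^h$. We require $d_j=0$ whenever $\sigma_j=\rend$, so no head can start a second pass. The rule acts on $\mathcal H_n$ by sending $(s,i,vu)$ to $(s',i+d,vu')$ if the heads at positions $i$ scan the symbols $\sigma$. It sends all other configurations to $0$.

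\begin{definition}\label{def:QPDA}
A \emph{one-way quantum pushdown automaton} consists of the above data and operators $K_1,\dots,K_r$, each a finite linear combination of rules with complex coefficients independent of $n$. Let $\rho_0$ be the projection onto the configuration with state $s_0$, all heads on $\lend$ and empty stack. Let $\Pi$ be the projection onto the span of the configurations with accepting state. Put
\[
\rho_{t+1}=\sum_{g=1}^r K_g\rho_tK_g^*,\qquad a(n,t)=\operatorname{Tr}(\Pi\rho_t),\qquad p(n)=\sum_{t\geq0}a(n,t).
\]
We require that $p(n)\leq1$ for all $n$, and call $p(n)$ the \emph{acceptance probability}. The automaton has \emph{observed stack height} if, for each $g$, all rules occurring in $K_g$ have the same value of $\abs{u'}-\abs{u}$. It is \emph{closed} if $r=1$.
\end{definition}

The inequality $p(n)\le1$ is the only consequence of unitarity or trace preservation that we need. No rule starts from an accepting state, so the definition accounts for a halting measurement after every step. A rejecting state is a non-accepting state from which no rule starts. A machine that wishes to test its stack for emptiness pushes a bottom marker in the first step.

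\begin{example}
Consider a machine with a classical control, head and stack, and a finite quantum register. Take for $S$ the pairs consisting of a classical state and a basis vector of the register. Introduce one operator $K_g$ for each choice of classical state, scanned symbol, top stack symbol and measurement outcome (refined so that each outcome has a single operation element). This gives an automaton with observed stack height. A one-dimensional register gives the probabilistic pushdown automata.

For a unitary machine, take for $K_1$ the projection onto the non-halting configurations followed by the evolution operator. This gives a closed automaton.
\end{example}

\subsection*{Two-way automata}
A 2QCFA has a single classical two-way head, finitely many classical states and a finite quantum register. Absorb the classical state into the register, and let $V$ be the real vector space of Hermitian operators on the enlarged register. For each tape symbol $\sigma$ and each direction $d\in\{-1,0,1\}$, the machine determines a completely positive map $\mathcal E_{\sigma,d}\colon V\to V$. One step on input $\ta^n$ is the linear map $L_n$ of $V^{n+2}$ that sends the summand with index $i$ to the summand with index $i+d$ by $\mathcal E_{\sigma,d}$, where $\sigma$ is the symbol in cell $i$. The head never leaves the tape.

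We may assume that the head returns to $\lend$ before accepting. The acceptance probability is then a series with non-negative terms,
\begin{equation}\label{eq:twoway}
p(n)=\sum_{t\geq0}\tau L_n^t\rho,
\end{equation}
where the column vector $\rho$ and the row vector $\tau$ are supported on the summand with index $0$ and do not depend on $n$.

\section{Bounded P-recursive sequences}\label{sec:gap}

The following proposition reduces Theorems \ref{thm:A} and \ref{thm:B} to a statement about generating functions.

\begin{proposition}\label{prop:gap}
Let $p\colon\NN_0\to[0,1]$ be P-recursive, and suppose that \eqref{eq:gap} holds for a set $E$ and some $\alpha<\beta$. Then $E$ is ultimately periodic.
\end{proposition}

\begin{proof}
Take a recurrence $\sum_{i=0}^d c_i(n)p(n+i)=0$. Let $e$ be the largest degree of the polynomials $c_i$, and let $\chi_i$ be the coefficient of $n^e$ in $c_i$. The polynomial $\chi(X)=\sum_i\chi_iX^i$ is non-zero. Dividing the recurrence by $n^e$ and using the boundedness of $p$, we obtain
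\begin{equation}\label{eq:approx}
\sum_{i=0}^d\chi_i\,p(n+i)=O(1/n).
\end{equation}
Let $\omega_1,\dots,\omega_l$ be the roots of $\chi$ on the unit circle (possibly $l=0$). Let $G$ be the closure of the subgroup of $(\CC^\times)^l$ generated by $\omega=(\omega_1,\dots,\omega_l)$. This is a compact Lie group, so it has a finite number $M$ of connected components, and $\omega^M$ lies in the identity component $G^\circ$.

We claim that $E$ is ultimately periodic with period $M$. If not, there are $n_j\to\infty$ such that exactly one of $n_j$ and $n_j+M$ lies in $E$. After passing to a subsequence, the limit
\[
f(m)=\lim_{j\to\infty}p(n_j+m)
\]
exists for every $m\in\ZZ$. The sequence $f$ takes no value in $(\alp,\beta)$, and $f(0)$ and $f(M)$ lie on opposite sides of this interval.

By \eqref{eq:approx}, $\sum_i\chi_if(m+i)=0$ for all $m\in\ZZ$. A solution of this recurrence that is bounded on all of $\ZZ$ is a linear combination of the sequences $\omega_i^m$. Hence $f(m)=F(\omega^m)$ for a continuous function $F$ on $G$. By density, $F$ takes values in $\RR\setminus(\alpha,\beta)$. But $F(G^\circ)$ is connected and contains both $f(0)$ and $f(M)$, a contradiction.
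\end{proof}

\section{One-way automata}\label{sec:oneway}

\subsection*{Weighted pushdown systems}
Let $x$ be a finite tuple of commuting variables. A \emph{pushdown system} consists of a finite set $Q$ with an initial element $q_0$, a finite alphabet $\Delta$, and a finite list of \emph{moves} $(q,u)\to(q',u')$ with $u,u'\in\Delta^*$. Each move carries a weight in $\CC[x]$ and takes $(q,vu)$ to $(q',vu')$ for every word $v$. The weight of a run is the product of the weights of its moves. Let $F_{q,w}(x,z)$ be the series in which the coefficient of $z^t$ is the total weight of the runs of length $t$ from the state $q_0$ with empty stack to $(q,w)$.

We need a form of the Chomsky--Sch\"utzenberger theorem that keeps track of the final stack.

\begin{lemma}\label{lem:product}
There exist $\ell\in\NN$ and square matrices $B$ and $G_\gamma$ $(\gamma\in\Delta)$, indexed by a finite set containing $Q$, with the following properties. Their entries are algebraic power series in $(x,\zeta)$, the entries of $G_\gamma$ are divisible by $\zeta$, and
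\[
F_{q,\gamma_1\cdots\gamma_m}(x,\zeta^\ell)=\big(BG_{\gamma_1}\cdots G_{\gamma_m}\big)_{q_0,q}
\]
for all $q\in Q$, $m\geq0$ and $\gamma_1,\dots,\gamma_m\in\Delta$.
\end{lemma}

\begin{proof}
Choose $\ell$ larger than $\abs u+\abs{u'}$ for every move. Replace each move by a chain of exactly $\ell$ elementary moves through new states. The chain pops the letters of $u$ one by one, pushes the letters of $u'$, and then idles. Give every elementary move the weight $\zeta$, and multiply the weight of the first one by the weight of the original move. The runs between states of $Q$ in the two systems correspond bijectively. Let $J$, $U_\gamma$ and $D_\gamma$ be the matrices of weights of the elementary moves that idle, push $\gamma$ and pop $\gamma$, respectively.

Call a run \emph{balanced} if it ends at the stack height at which it started and never goes lower. Such a run does not depend on the initial stack. Let $B$ be the matrix of total weights of balanced runs. Splitting a non-empty balanced run at the first time it is back at its initial height gives
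\begin{equation}\label{eq:B}
B=I+JB+\sum_{\gamma\in\Delta}U_\gamma BD_\gamma B.
\end{equation}
This is a square system of polynomial equations for the entries of $B$, with coefficients in $\CC[x,\zeta]$. Its Jacobian matrix at $B$ is the identity modulo $\zeta$, so its determinant is non-zero. By the Jacobian criterion \cite[Chapter VIII, \S5]{Lang}, the entries of $B$ are algebraic over $\CC(x,\zeta)$.

Finally, consider a run that ends with the stack $\gamma_1\cdots\gamma_m$. For each $j\le m$, mark the last move that raises the height from $j-1$ to $j$. This move pushes $\gamma_j$, and the marked moves cut the run into $m+1$ balanced pieces. The formula follows with $G_\gamma=U_\gamma B$.
\end{proof}

\subsection*{Acceptance probabilities}
We remove the input tape by letting the machine guess its contents. To a linear combination $K$ of rules we attach a pushdown system $\mathcal S(K;x)$ in the variables $x=(x_1,\dots,x_h)$. Its alphabet is $\Gamma$, and its states are the pairs $(s,\sigma)$, the initial one being $(s_0,(\lend,\dots,\lend))$. A rule $(s,\sigma,u;s',d,u')$ occurring in $K$ with coefficient $c$ gives the moves
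\[
\big((s,\sigma),u\big)\to\big((s',\sigma'),u'\big)\qquad\text{of weight}\qquad c\prod_{j\,:\,d_j=1,\ \sigma_j'=\ta}x_j .
\]
Here $\sigma'$ ranges over all tuples with $\sigma_j'=\sigma_j$ if $d_j=0$, and $\sigma'_j\in\{\ta,\rend\}$ if $d_j=1$.

During a run of this system, the $j$-th head visits a string of cells of the form $\lend\ta^{m_j}$ or $\lend\ta^{m_j}\rend$. This string is determined by the final symbol $\sigma_j$ and the exponent $m_j$ of $x_j$. Therefore the computation paths on input $\ta^n$ ending in $(s,i,w)$ correspond bijectively to the runs ending in $((s,\sigma),w)$ with monomial $x^m$, where $\sigma$ is the tuple scanned at $i$ and $m_j=\min(i_j,n)$. The coefficient of this monomial is the amplitude of the path. A run with data $(\sigma,m)$ arises in this way from the input $\ta^n$ if and only if
\begin{equation}\label{eq:consistent}
m_j=n\ \text{ when }\sigma_j=\rend,\qquad m_j\leq n\ \text{ when }\sigma_j\neq\rend .
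\end{equation}

Let $y=(y_1,\dots,y_h)$ be a second tuple of variables. Put
\[
R_\sigma=\prod_{j\,:\,\sigma_j\neq\rend}\frac1{1-x_jy_j},\qquad \mathbf n=(n,\dots,n)\in\NN_0^h .
\]
For every series $P(x,y)$ we then have
\begin{equation}\label{eq:R}
[x^{\mathbf n}y^{\mathbf n}]\,R_\sigma P=\sum_{m\text{ satisfying }\eqref{eq:consistent}}[x^my^m]\,P .
\end{equation}

\begin{proposition}\label{prop:Dfinite}
Suppose that a one-way quantum pushdown automaton has observed stack height or is closed. Then for some $\ell\in\NN$ the series
\[
A(X,\zeta)=\sum_{n,t\geq0}a(n,t)X^n\zeta^{\ell t}
\]
is D-finite.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:lipshitz}, it is enough to obtain $A$ from an algebraic series by taking diagonals repeatedly.

\smallskip
\emph{Observed stack height.} Expand $\rho_t$ using its recursive definition. A matrix entry of $\rho_t$ is a sum over the sequences $g_1,\dots,g_t$ and over the pairs of paths that both use rules of $K_{g_1},\dots,K_{g_t}$, in this order. Each pair contributes the amplitude of the first path times the conjugate of the amplitude of the second. By assumption, the two paths have stacks of equal height at all times, so their stacks form a single word over $\Gamma\times\Gamma$.

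Accordingly, we define one pushdown system with alphabet $\Gamma\times\Gamma$, whose states are the pairs $((s,\sigma),(\tilde s,\tilde\sigma))$. For each $g$, we combine every move of $\mathcal S(K_g;x)$ with every move of $\mathcal S(\overline{K_g};y)$ and multiply their weights. The bar denotes conjugation of the coefficients. Suppose that the two moves replace $u$ by $u'$ and $\tilde u$ by $\tilde u'$, where, say, $\abs u\leq\abs{\tilde u}$. For every word $v$ of length $\abs{\tilde u}-\abs u$, we include the move replacing $(vu,\tilde u)$ by $(vu',\tilde u')$. Both are pairs of words of equal length, as required.

Apply Lemma \ref{lem:product} to this system. The number $a(n,t)$ is the sum of the diagonal entries of $\rho_t$ with accepting state, so we only keep the final stacks consisting of letters $(\gamma,\gamma)$. Write $q(s,\sigma)=((s,\sigma),(s,\sigma))$ and put
\[
H=\sum_{s\in S_{\mathrm{acc}}}\sum_\sigma R_\sigma\,\Big(B\Big(I-\sum_{\gamma\in\Gamma}G_{(\gamma,\gamma)}\Big)^{-1}\Big)_{q_0,\,q(s,\sigma)} .
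\]
The matrix being inverted is the identity modulo $\zeta$, so $H$ is an algebraic power series. By \eqref{eq:R}, we have $a(n,t)=[x^{\mathbf n}y^{\mathbf n}\zeta^{\ell t}]H$. All exponents of $\zeta$ in $H$ are multiples of $\ell$. Thus $A$ is the diagonal of $H$ with respect to the $2h$ variables $x_j,y_j$.

\smallskip
\emph{Closed automata.} Now the two paths may have unrelated stack heights, but they are tied together only by their length and their final configuration. Apply Lemma \ref{lem:product} to $\mathcal S(K_1;x)$. We have
\[
a(n,t)=\sum_{s\in S_{\mathrm{acc}}}\sum_\sigma\sum_{w\in\Gamma^*}\ \sum_{m\text{ satisfying }\eqref{eq:consistent}}\abs{[x^mz^t]F_{(s,\sigma),w}}^2 .
\]
Let $\tilde B$ and $\tilde G_\gamma$ be obtained from $B$ and $G_\gamma$ by conjugating all coefficients and replacing $(x,\zeta)$ by new variables $(y,\xi)$. Their entries are again algebraic. Since the Kronecker product is multiplicative, the sum over $w$ is a geometric series. More precisely, put
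\[
H=\sum_{s\in S_{\mathrm{acc}}}\sum_\sigma R_\sigma\,\Big((B\otimes\tilde B)\Big(I-\sum_{\gamma\in\Gamma}G_\gamma\otimes\tilde G_\gamma\Big)^{-1}\Big)_{(q_0,q_0),\,q(s,\sigma)} .
\]
This is an algebraic power series in which all exponents of $\zeta$ and $\xi$ are multiples of $\ell$. By Lemma \ref{lem:product} and \eqref{eq:R}, we have $a(n,t)=[x^{\mathbf n}y^{\mathbf n}\zeta^{\ell t}\xi^{\ell t}]H$. We obtain $A$ by taking the diagonal in the variables $x_j,y_j$ and then the diagonal in $\zeta,\xi$.
\end{proof}

It remains to sum over the running time. A little care is needed, because $A$ may be singular at $\zeta=1$.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Proposition \ref{prop:Dfinite}, there are polynomials $c_j$, not all zero, such that
\[
\sum_jc_j(X,\zeta)\,\partial_X^jA(X,\zeta)=0 .
\]
After dividing by a power of $1-\zeta$, we may assume that the polynomials $c_j(X,1)$ are not all zero. Since $a(n,t)\geq0$ and $\sum_ta(n,t)\leq1$, each series $\partial_X^jA$ converges uniformly on the set $\abs X\leq1/2$, $\abs\zeta\leq1$. We may therefore let $\zeta\to1^-$. This gives a non-trivial differential equation for
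\[
A(X,1)=\sum_{n\geq0}p(n)X^n .
\]
Hence $p$ is P-recursive, and Proposition \ref{prop:gap} applies.
\end{proof}

\section{Two-way automata}\label{sec:twoway}

A two-way machine can repeat an experiment until it gives an answer. For this reason, its acceptance probability is a quotient of recurrence sequences.

\subsection*{Quotient sequences}

\begin{definition}
Let $\Lambda\subset\CC^\times$ be a finitely generated group. A sequence $p$ is a \emph{quotient sequence over $\Lambda$} if there is $M\in\NN$ with the following property. For each residue $r$ modulo $M$, there are exponential polynomials $D,N$ with roots in $\Lambda$ such that $D(n)\neq0$ and $p(n)=N(n)/D(n)$ for all large $n\equiv r\pmod M$.
\end{definition}

We will twice pass to a limit of such quotients in which the numerator and the denominator may both degenerate. The next lemma handles both occasions. Let $\KK$ be a field with a valuation $\nu$, of arbitrary rank, whose valuation ring $\cO$ has residue field $\CC$. Denote the residue map by $\operatorname{res}\colon\cO\to\CC$.

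\begin{lemma}\label{lem:valued}
Let $\Lambda\subset\KK^\times$ be a finitely generated group, and let $M\in\NN$. Let $P\colon\NN\to\cO$ be a sequence which, for large $n$ in each residue class modulo $M$, equals $N(n)/D(n)$, where $D,N$ are exponential polynomials over $\KK$ with roots in $\Lambda$ and $D(n)\ne0$. Then $\operatorname{res}P$ is a quotient sequence over $\Lambda_0=\operatorname{res}(\Lambda\cap\cO^\times)$.
\end{lemma}

\begin{proof}
The group $\Lambda_0$ is finitely generated. Replacing $M$ by a multiple, we may assume that the $M$-th powers of its elements form a torsion-free group. Fix a residue class $n=Mm+r$. Grouping the roots by valuation, write
\[
(D(n),N(n))=\sum_i\lambda_i^n\,W_i(m).
\]
Here the $\lambda_i\in\Lambda$ have distinct valuations, and each $W_i$ is a pair of exponential polynomials whose roots are $M$-th powers of elements of $\Lambda\cap\cO^\times$. Discard those $W_i$ that vanish identically.

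Each $W_i$ satisfies a monic linear recurrence with coefficients in $\cO$ and with these units as characteristic roots. All its values are thus $\cO$-linear combinations of finitely many initial ones. Let $c_i$ be a coordinate of least valuation among those initial values. Then $W_i/c_i$ takes values in $\cO^2$, and its residue is a non-zero pair of complex exponential polynomials whose roots are $M$-th powers of elements of $\Lambda_0$. By Theorem \ref{thm:SML}, $\operatorname{res}(W_i(m)/c_i)\neq(0,0)$ for all large $m$.

For $i\neq j$, the difference $\nu(c_i\lambda_i^n)-\nu(c_j\lambda_j^n)$ is strictly monotone in $n$, so eventually it is non-zero and of constant sign. Hence a single index $i$ strictly minimises $\nu(c_i\lambda_i^n)$ for all large $n$. Write $(D_0(n),N_0(n))=\operatorname{res}(W_i(m)/c_i)$ for this index. On our residue class, $D_0$ and $N_0$ are exponential polynomials in $n$ with roots in $\Lambda_0$. Dividing the identity $N(n)=P(n)D(n)$ by $c_i\lambda_i^n$ and taking residues, we get
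\[
N_0(n)=\operatorname{res}(P(n))\,D_0(n)
\]
for large $n$. Since $D_0(n)$ and $N_0(n)$ do not both vanish, $D_0(n)\neq0$.
\end{proof}

The description of an acceptance probability as a limit of quotients of determinants is standard (cf.\ \cite{Wat}). On unary inputs it leads to the following statement.

\begin{proposition}\label{prop:quotient}
The acceptance probability of a 2QCFA on unary inputs is a quotient sequence.
\end{proposition}

\begin{proof}
In the notation of \eqref{eq:twoway}, put
\[
D_n(z)=\det(I-zL_n),\qquad N_n(z)=\det(I-zL_n+\rho\tau)-D_n(z).
\]
Then $D_n(0)=1$, and the formula for the determinant of a rank one perturbation gives $N_n(z)/D_n(z)=\sum_t z^t\tau L_n^t\rho$. This rational function tends to $p(n)$ as $z\to1^-$.

Both determinants belong to block tridiagonal matrices. We compute them by taking the exterior product of the columns, one block at a time. The columns in the blocks after the $i$-th have no entries in the row blocks before the $i$-th. Thus, once the blocks $0,\dots,i$ have been used, we need only retain the terms containing all basis vectors of the row blocks $0,\dots,i-1$. These terms are described by an element of the exterior algebra of $V\oplus V$, corresponding to the row blocks $i$ and $i+1$. Using the next block of columns changes this element by a linear map that depends only on the next tape symbol. Consequently,
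\[
D_n(z)=u(z)T(z)^nv(z),\qquad N_n(z)=u(z)T(z)^nv'(z)
\]
for a matrix $T$ and vectors $u,v,v'$ with entries in $\RR[z]$.

Let $\KK$ be the algebraically closed field of complex Puiseux series in $1-z$. For large $n$, the sequences $D_n$ and $N_n$ are exponential polynomials over $\KK$. Their quotient lies in the valuation ring and has residue $p(n)$. Now apply Lemma \ref{lem:valued}.
\end{proof}

\subsection*{The exceptional set}

\begin{proposition}\label{prop:structure}
Let $p$ be a quotient sequence over $\Lambda$ with values in $[0,1]$, and suppose that \eqref{eq:gap} holds. Then there are $M\in\NN$ and an $M$-periodic set $E_0$ such that $Z=E\mathbin\triangle E_0$ has the following property. For each residue $r$ modulo $M$, there is a non-empty sum
\[
\Phi(n)=\sum_jc_j\omega_j^n,\qquad c_j\in\CC^\times,\quad \omega_j\in\{\lambda/\abs\lambda:\lambda\in\Lambda\},
\]
such that
\begin{enumerate}
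\item the numbers $\omega_j^M$ are distinct and generate a torsion-free group;
\item $\Phi(n)\to0$ as $n\to\infty$ through the elements of $Z$ congruent to $r$.
\end{enumerate}
Moreover, $Z$ has upper Banach density zero.
\end{proposition}

\begin{proof}
Enlarge $M$ so that the group $\Omega=\{(\lambda/\abs\lambda)^M:\lambda\in\Lambda\}$ is torsion-free. Let $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_d}$ be a basis of $\Omega$, where $d\geq0$. The numbers $1,\theta_1,\dots,\theta_d$ are rationally independent. Put $\theta=(\theta_1,\dots,\theta_d)$.

Fix a residue class $n=Mm+r$, on which $p=N/D$ for large $n$. Merge the terms of $D$ and $N$ whose roots have the same $M$-th power. Among the terms $n^e\lambda^n$ that remain in $D$ or $N$, take those for which $(\abs\lambda,e)$ is lexicographically largest, and divide the identity $Dp=N$ by $n^e\abs\lambda^n$. Since $p$ is bounded, we obtain
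\begin{equation}\label{eq:dominant}
\Phi(n)p(n)-\Psi(n)\to0 .
\end{equation}
Here $\Phi(Mm+r)=\phi(m\theta)$ and $\Psi(Mm+r)=\psi(m\theta)$ for trigonometric polynomials $\phi,\psi$ on $\RR^d/\ZZ^d$, not both zero. Every tail of the sequence $m\theta$ is dense in the torus, so $\phi=0$ would force $\psi=0$. Thus $\phi\neq0$, and $\Phi$ has the form stated in (1).

By \eqref{eq:dominant} and density, $\psi/\phi$ takes values in $[0,1]\setminus(\alpha,\beta)$ wherever $\phi\neq0$. Join two such points by a straight segment. Along it, $\psi/\phi$ is a bounded quotient of analytic functions of one variable, and so it extends continuously across the finitely many zeros of $\phi$. Hence all values of $\psi/\phi$ lie on the same side of $(\alpha,\beta)$. We put the class $r$ into $E_0$ if and only if this is the upper side.

Let $\delta>0$. If $n$ is large and $\abs{\Phi(n)}\geq\delta$, then \eqref{eq:dominant} shows that $p(n)$ lies on that same side, so $n\notin Z$. This proves (2). Finally, the zero set of $\phi$ has measure zero, so the measure of the closed set $\{\abs\phi\leq\delta\}$ tends to $0$ with $\delta$. The rotation by $\theta$ is uniquely ergodic, and therefore (2) implies that $Z$ has upper Banach density zero.
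\end{proof}

Two distinct periodic sets differ on a set of positive density. Hence $Z$ is determined by $E$, and we call it the \emph{exceptional set} of $E$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion follows from Propositions \ref{prop:quotient} and \ref{prop:structure}. If $E$ is the set of squares or of primes, then it has density zero, so $Z=E$. We use the notation of the last proof.

For the squares, take $r=0$ and $m=Mj^2$ with $j\in\NN$. For the primes, take $r=1$ and let $m$ range over the integers for which $Mm+1$ is prime. In both cases $\phi(m\theta)\to0$. However, these points $m\theta$ are equidistributed in the torus, by the theorems of Weyl and Vinogradov, respectively (see \cite[Chapter 21]{IK}). This contradicts $\phi\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Proposition \ref{prop:structure} does not exclude the powers of $k$ directly, since a sum $\Phi(k^t)$ can tend to zero when the $\theta_i$ are Liouville numbers. We first rescale the sequence, so that its frequencies become recurrent under multiplication by a power of $k$.

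Fix an idempotent ultrafilter $\cU$ on $(\NN,+)$; see \cite[Chapter 5]{HS}. It is non-principal, it contains $q\NN$ for every $q\in\NN$, and
\begin{equation}\label{eq:idem}
\lim_{s\to\cU}\lim_{t\to\cU}f(s+t)=\lim_{t\to\cU}f(t)
\end{equation}
for every bounded $f\colon\NN\to\CC$. The ultrapower $\KK=\CC^\NN/\cU$ is a valued field. Its valuation ring consists of the classes of bounded sequences, and its residue map is the limit along $\cU$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
The acceptance probability $p$ is a quotient sequence over some group $\Lambda$, by Proposition \ref{prop:quotient}. The exceptional set $Z$ of $E$ is $k$-automatic, and we have to show that it is finite. Suppose that it is not. Then it contains $[uv^tw]_k$ for all $t\geq0$, with $u,v,w$ as in Section \ref{sec:background}. Put
\[
K=k^{\abs v},\qquad c=k^{\abs w},\qquad \iota_t(m)=cK^tm+[v^tw]_k,\qquad m_s=[uv^s]_k .
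\]
Then $m_s\to\infty$, and $\iota_t(m_s)=[uv^{s+t}w]_k\in Z$ for all $s,t$.

\smallskip
\emph{Step 1: rescaling.} Define
\[
p'(m)=\lim_{t\to\cU}p(\iota_t(m)).
\]
As $E$ is automatic, the sets $\iota_t^{-1}(E)$ take finitely many values. One of them, say $E'=\iota_{t_0}^{-1}(E)$, occurs for $\cU$-almost all $t$. Thus $p'$ and $E'$ satisfy \eqref{eq:gap}. The set $E'$ differs from a periodic set by $Z'=\iota_{t_0}^{-1}(Z)$, which has density zero and contains every $m_s$.

Let $M$ be a modulus for the quotient sequence $p$. When $m$ ranges over one residue class modulo $M$, the numbers $\iota_t(m)$ lie in one fixed residue class for $\cU$-almost all $t$. For such $m\geq1$, the element of $\KK$ represented by $(p(\iota_t(m)))_t$ is therefore a quotient of two exponential polynomials in $m$ over $\KK$, with non-zero denominator. Their roots are represented by the sequences $(\lambda^{cK^t})_t$ with $\lambda\in\Lambda$. Such an element is a unit of the valuation ring exactly when $\abs\lambda=1$. By Lemma \ref{lem:valued}, $p'$ is a quotient sequence over the group
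\[
\Lambda'=\Big\{\lim_{t\to\cU}\lambda^{cK^t}:\lambda\in\Lambda,\ \abs\lambda=1\Big\}.
\]
Every $\omega\in\Lambda'$ has modulus $1$, and by \eqref{eq:idem} it satisfies
\begin{equation}\label{eq:recurrent}
\lim_{t\to\cU}\omega^{K^t}=\omega .
\end{equation}

\emph{Step 2: recurrence.} Apply Proposition \ref{prop:structure} to $p'$, and let $M'$ be the resulting modulus. The exceptional set is $Z'$. Since $m_{s+1}=Km_s+[v]_k$, the residues of $m_s$ modulo $M'$ are ultimately periodic in $s$. Choose $q$ and $r$ so that $m_s\equiv r\pmod{M'}$ for all $s\in q\NN$. Let $\Phi(m)=\sum_jc_j\omega_j^m$ be the sum attached to the residue $r$. Then $\omega_j\in\Lambda'$, and $\Phi(m_s)\to0$ as $s\to\infty$ through $q\NN$.

Put $\eta_j=\lim_{t\to\cU}\omega_j^{[v^t]_k}$, so that $\abs{\eta_j}=1$. We have $m_{s+t}=K^tm_s+[v^t]_k$ and $q\NN\in\cU$. Hence \eqref{eq:recurrent} gives
\[
0=\lim_{t\to\cU}\Phi(m_{s+t})=\sum_jc_j\eta_j\,\omega_j^{m_s}\qquad\text{for every }s\in q\NN .
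\]
The exponential polynomial $n\mapsto\sum_jc_j\eta_j\omega_j^r\,(\omega_j^{M'})^n$ thus has infinitely many zeros. Its coefficients are non-zero, and its roots are distinct and generate a torsion-free group. This contradicts Theorem \ref{thm:SML}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection*{Hybrid machines}
Definition \ref{def:QPDA} also admits automata that are not closed and whose stack height is not observed. Examples are the garbage tape model of Nakanishi \cite{Nak} and the counter automata of Say and Yakary{\i}lmaz \cite{SY}. For these, the two paths in the proof of Proposition \ref{prop:Dfinite} use their stacks independently but must produce the same word $g_1\cdots g_t$. The relevant sum runs over an intersection of two context-free languages, and there is no reason for it to be D-finite. On the other hand, Proposition \ref{prop:gap} uses only the approximate recurrence \eqref{eq:approx}.

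\begin{question}\label{q:hybrid}
Does the acceptance probability of every automaton in Definition \ref{def:QPDA} with $\sum_gK_g^*K_g\leq I$ satisfy a non-trivial linear recurrence with constant coefficients, up to an error $o(1)$?
\end{question}

\subsection*{Algebraic amplitudes}
The two-way machine for the Fibonacci numbers mentioned in the introduction rotates a qubit by the angle $\pi\varphi$. Its amplitudes are transcendental, by the Gelfond--Schneider theorem.

\begin{question}
Can the exceptional set in Theorem \ref{thm:C} be infinite if all amplitudes are algebraic?
\end{question}

\end{document}
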